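# A short proof of local and global well-posedness for the modulated KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the well-posedness theorem of Chouk, Gubinelli, Li, Li and Oh for the KdV equation with irregularly modulated dispersion. One trilinear inequality gives both the local and the global theory, on the circle and on the line, for Sobolev exponents of either sign. No nonlinear Young integral is constructed and nothing is rescaled. The proof also enlarges the known global range. In particular, on the circle, for irregularity exponent $\rho\ge1$, solutions are global throughout the local range $s\ge-\rho$.

## 1. Introduction

Consider
$$
\partial_tu+\partial_x^3u\cdot\partial_tw=\partial_x(u^2),\qquad u(0)=u_0,\tag{1}
$$
on $\mathbb T$ or $\mathbb R$. As in [1], $u$ is real-valued, it has mean zero in the periodic case, and $w$ is a continuous real function with $w(0)=0$. Fix $\frac12<\gamma<1$. Following [5], $w$ is *$(\rho,\gamma)$-irregular on $[0,T]$* if, for some $W<\infty$,
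$$
\Big|\int_Ie^{iaw(t)}\,dt\Big|\le W|I|^\gamma\langle a\rangle^{-\rho}\qquad\text{for all }a\in\mathbb R\text{ and all intervals }I\subset[0,T].\tag{2}
$$

Frequencies range over $\mathbb Z\setminus\{0\}$ or $\mathbb R$. On the circle, all integrals in frequency variables denote sums. We identify $H^s$ with its Fourier image. For $v(t,\xi)=e^{-i\xi^3w(t)}\widehat u(t,\xi)$ and $\varphi=\widehat u_0$, Duhamel's formula reads
$$
v(t)=\varphi+B_{[0,t]}(v,v),\tag{3}
$$
where
$$
B_I(f,g)(\xi)=i\xi\int_{\xi_1+\xi_2=\xi}\Big(\int_Ie^{-3i\xi\xi_1\xi_2w(t)}f(t,\xi_1)g(t,\xi_2)\,dt\Big)d\xi_1 .
$$
The time integral is an ordinary integral, and it is taken first. On the line we use jointly measurable representatives.

A *solution* on $[0,\tau]$ is a function $v\in C^\gamma([0,\tau];H^s)$ satisfying (3). We check in §4 that the frequency integral converges absolutely, and that this is exactly the notion of solution and the uniqueness class of [1].

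### Known results

Put $\beta=2\rho-1$. By the *local range* we mean
$$
\rho\ge\tfrac12,\qquad s\ge-\rho,\qquad s>\tfrac32-3\rho;\qquad\text{on }\mathbb R\text{ also }\rho>\tfrac12\text{ and }s>-\tfrac32.\tag{L}
$$

Chouk, Gubinelli, Li, Li and Oh [1, Theorems 1.3 and 1.7] proved local well-posedness by contraction in the range (L). They proved global well-posedness when, in addition,
$$
\rho>\tfrac12,\qquad s>-\tfrac32,\qquad s>-\frac{3\beta}{2(3-2\gamma)}.\tag{4}
$$
Together, (L) and (4) restate their cases (ii.a)–(ii.c).

Greco, Gubinelli, Liu and Oh [2] improved the global result on $\mathbb T$ by running the same scheme with a one-parameter family of scalings. They reach $s>-\frac32\gamma\beta$ within (L), for $\rho>\frac12$. They need a further restriction on $s$ when $\gamma<\frac{\sqrt5-1}2$ and $\rho$ is large.

Two other approaches cover parts of the periodic theorem. Robert [3] obtains the local result in $U^2$/$V^2$ spaces. Gubinelli, Li, Li and Oh [4] use a normal form for $\rho>\frac54$ and $s\ge0$, where they also prove unconditional uniqueness.

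### Results

**Theorem 1.** *Work on $\mathbb T$ or $\mathbb R$. Assume* (L), *and let $w$ be $(\rho,\gamma)$-irregular on $[0,T]$.*

(a) *For each ball in $H^s$ there is $\tau\in(0,T]$ such that every datum in the ball has a solution on $[0,\tau]$, obtained by contraction. Solutions are unique. The map $\varphi\mapsto v\in C^\gamma([0,\tau];H^s)$ is Lipschitz and analytic on the ball.*

(b) *If $\rho>\frac12$ and $s\ge-\frac32\gamma\beta$, the solution exists on all of $[0,T]$, and it is a locally Lipschitz function of the datum. Hence* (1) *is globally well-posed if $w$ is $(\rho,\gamma)$-irregular on every $[0,T]$.*

Since $\gamma(3-2\gamma)-1=(2\gamma-1)(1-\gamma)>0$, part (b) contains the range (4). So Theorem 1 contains Theorems 1.3 and 1.7 of [1]. It also contains the main theorem of [2], removes the further restriction there, and adds the endpoint.

A short supplement, not needed for Theorem 1, goes further.

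**Theorem 2.** *On $\mathbb T$, Theorem 1*(b) *holds with $s\ge-\frac32\gamma\beta$ weakened to $s\ge-(\frac52-\gamma)\gamma\beta$. In particular, if $\rho\ge1$ it holds for all $s\ge-\rho$.*

### What is simpler

As in [1, 2], the proof consists of a contraction and an almost conservation law. Three observations remove most of the work.

1. **Integrate in time first.** For fixed frequencies the time integral already exists, so it only has to be estimated. One bisection does this. It replaces the sewing map, the spaces of drivers and the theory of nonlinear Young equations in [1, §§2–3].

2. **Weight the Hölder seminorm by $|I|^\gamma$.** Data of size $R$ then have lifespan $\sim R^{-1/\gamma}$, which is long enough to iterate with large data. The dilated tori, the rescaled equation, its equivalence with (1) and the second local theory in [1, §7] all disappear.

3. **Use one estimate throughout.** The nonlinearity and the energy flux are two instances of one trilinear form, and their symbols are bounded pointwise for all $s$ at once. This replaces the commutator case analysis and the interpolation lemma. It also replaces the separate treatment of $s\ge0$ through $L^2$ conservation and persistence of regularity. The real line costs one extra display.

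The bisection is the classical mechanism behind Young's inequality and the sewing lemma [7, 8, 9]. The weight $m$ and the symmetrization of the flux come from the $I$-method [6]. The Cauchy–Schwarz step and the low-frequency change of variables on the line follow [1, §4]. The proof of the energy identity adapts the proof of $L^2$ conservation in [1, §6]. The proofs of Theorems 1 and 2 quote no result from these papers.

## 2. The trilinear estimate

Assume (L) and (2) from now on. **On the line we may assume $\rho<\frac32$.** Indeed, (2) persists when $\rho$ is decreased. If $\rho\ge\frac32$ and $s>-\frac32$, the hypotheses of both parts of Theorem 1 hold with $\rho$ replaced by a number slightly below $\frac32$, because $3\gamma>\frac32$.

For an integer $N\ge1$ put
$$
m(\xi)=\max(1,|\xi|/N)^s,\qquad\|\varphi\|=\|m\varphi\|_{L^2}.
$$
For each $N$ this is an equivalent norm on $H^s$. Implicit constants may depend on $\rho,\gamma,s,W,T$, but not on $N$.

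For a Banach-space-valued function on a compact interval $I\subset[0,T]$ put
$$
[f]_I=\sup_{r\ne t\in I}\frac{\|f(t)-f(r)\|}{|t-r|^\gamma},\qquad\|f\|_I=\sup_{t\in I}\|f(t)\|+|I|^\gamma[f]_I .
$$
Note that $\|f\|_J\le\|f\|_I$ when $J\subset I$.

**Lemma 3.** *Let $a$ be a real measurable function on a measure space $Y$, and let $F\in C^\gamma(I;L^1(Y))$. Then*
$$
\Big\|\langle a\rangle^\rho\int_Ie^{iaw(t)}F(t)\,dt\Big\|_{L^1(Y)}\le C_\gamma W|I|^\gamma\|F\|_I .
$$

*Proof.* By monotone convergence we may assume that $a$ is bounded. For $r<t$ in $I$ set
$$
G_{r,t}=\langle a\rangle^\rho\int_r^te^{iaw(t')}\big(F(t')-F(r)\big)dt',\qquad D=\sup_{r<t}\frac{\|G_{r,t}\|_{L^1}}{(t-r)^{2\gamma}} .
$$
Then $D<\infty$, since $\|G_{r,t}\|_{L^1}=O((t-r)^{1+\gamma})$. If $z$ is the midpoint of $[r,t]$,
$$
G_{r,t}=G_{r,z}+G_{z,t}+\big(F(z)-F(r)\big)\langle a\rangle^\rho\int_z^te^{iaw(t')}dt' .
$$
By (2), $D\le4^{-\gamma}(2D+W[F]_I)$. Since $4^\gamma>2$, we get $D\le W[F]_I/(4^\gamma-2)$. Now take $[r,t]=I$, and bound the remaining term $F(r)\langle a\rangle^\rho\int_Ie^{iaw}$ by (2). ∎

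Let $\Gamma$ be the set of frequency triples with $\xi_1+\xi_2+\xi_3=0$. Its measure $d\xi_1d\xi_2$ is invariant under permutations of the three variables. On $\Gamma$ write
$$
\Omega=3\xi_1\xi_2\xi_3,\qquad k=\min_j|\xi_j|,\qquad M=\max_j|\xi_j| .
$$
The three moduli are $k\le M-k\le M$. Hence
$$
|\Omega|\sim kM^2,\qquad m(\xi_1)m(\xi_2)m(\xi_3)\sim m(k)m(M)^2.\tag{5}
$$

We say that a symbol $c$ on $\Gamma$ has *size at most $A$* if there is a measurable $K\ge0$ such that
$$
\frac{|c|}{\langle kM^2\rangle^{\rho}\,m(k)m(M)^2}\le K(k,M),\qquad\sup_M\int_{0<k\le M}K(k,M)^2\,dk\le A^2 .
$$
Define
$$
Q_I^c(f,g,h)=\int_\Gamma c\,\Big(\int_Ie^{i\Omega w(t)}f(t,\xi_1)g(t,\xi_2)h(t,\xi_3)\,dt\Big).
$$

**Proposition 4.** *If $c$ has size at most $A$ and $f,g,h\in C^\gamma(I;H^s)$, then the integral over $\Gamma$ converges absolutely, and*
$$
|Q_I^c(f,g,h)|\lesssim A\,|I|^\gamma\,\|f\|_I\|g\|_I\|h\|_I.\tag{6}
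$$

*Proof.* Let $f_1,f_2,f_3\in L^2$. On the region $|\xi_1|\le|\xi_2|\le|\xi_3|$, apply Cauchy–Schwarz in $\xi_1$ and then in $\xi_3$:
$$
\int K(k,M)\prod_j|f_j(\xi_j)|\lesssim A\int|f_3(\xi_3)|\Big(\int|f_1(\xi_1)f_2(-\xi_1-\xi_3)|^2d\xi_1\Big)^{1/2}d\xi_3\le A\prod_j\|f_j\|_{L^2}.
$$
The other five regions are symmetric. By (5), the function
$$
F(t)=c\,\langle\Omega\rangle^{-\rho}f(t,\xi_1)g(t,\xi_2)h(t,\xi_3)
$$
therefore satisfies $\|F(t)\|_{L^1(\Gamma)}\lesssim A\|f(t)\|\|g(t)\|\|h(t)\|$. Applying the same bound to the three terms in the telescoped difference $F(t)-F(r)$ gives $\|F\|_I\lesssim A\|f\|_I\|g\|_I\|h\|_I$. Now use Lemma 3 with $a=\Omega$. ∎

## 3. Two symbols

The nonlinearity and the energy flux will have the symbols
$$
p=\xi_3m(\xi_3)^2,\qquad P=\sum_{j=1}^3\xi_jm(\xi_j)^2 .
$$

**Lemma 5.**

(i) *For $N=1$, the symbol $p$ has finite size. If $\rho>\frac12$, its size is bounded uniformly in $N$.*

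(ii) *For $N\ge2$, the symbol $P$ has size $\lesssim\varepsilon_N:=N^{-3\beta/2}+N^{-2\rho}\log N$.*

*Proof.* Put $q=\big(\max(M,N)/\max(k,N)\big)^{2\rho}$. Since $s\ge-\rho$,
$$
m(k)^2\le q\,m(M)^2,\qquad1\le q\le(M/k)^{2\rho}.
$$

(i) We have $|p|\lesssim k\,m(k)^2+Mm(M)^2\le(kq+M)\,m(M)^2$. So, up to a constant, we may take
$$
K=(kq+M)\langle kM^2\rangle^{-\rho}/m(k).
$$
For $k\ge1$, using $\beta\ge0$,
$$
K\le\frac{(k^{-\beta}+M^{-\beta})\,k^{-\rho}}{m(k)}\le\frac{2k^{1-3\rho}}{m(k)}.\tag{7}
$$
If $N=1$ or $s<0$, then $1/m(k)\le k^{-s}$. The right side of (7) is then bounded in $L^2(k\ge1)$, because $s>\frac32-3\rho$. If $s\ge0$, then $1/m\le1$, and $\rho>\frac12$ gives the same conclusion.

The range $k<1$ occurs only on the line. There $m(k)=1$, $q\le\max(1,M)^{2\rho}$ and $\langle kM^2\rangle\ge k\max(1,M)^2$. Since $\frac12<\rho<\frac32$,
$$
\int_{k<1}K^2\,dk\lesssim\int_0^1k^{2-2\rho}\,dk+\int_0^\infty\frac{M^2\,dk}{\langle kM^2\rangle^{2\rho}}\lesssim1 .
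$$

(ii) If $M\le N$, then $P=\xi_1+\xi_2+\xi_3=0$. Let $M>N$. The function $\theta(x)=x\,m(x)^2$ is odd and locally Lipschitz, with $|\theta'|\lesssim m^2$. Hence
$$
|P|=|\theta(k)+\theta(M-k)-\theta(M)|\lesssim k\,m(k)^2+k\,m(M)^2\lesssim kq\,m(M)^2 .
$$
So, up to a constant, we may take
$$
K=k^{1-\rho}\max(k,N)^{-2\rho}/m(k).\tag{8}
$$
Then
$$
\int K^2\,dk\le N^{-4\rho}\int_{0<k\le N}k^{2-2\rho}\,dk+N^{2s}\int_{k>N}k^{2-6\rho-2s}\,dk .
$$
By (L), the last term is $\lesssim N^{3-6\rho}=N^{-3\beta}$. The first term obeys the same bound if $\rho<\frac32$. If $\rho\ge\frac32$ we are on the circle, and the first term is $\lesssim N^{-4\rho}\log N$. ∎

## 4. Proof of Theorem 1

If $\rho=\frac12$, take $N=1$. Otherwise $N$ is arbitrary for now.

### The Duhamel term

Let $(\varphi,\psi)=\int m(\xi)^2\varphi(\xi)\psi(-\xi)\,d\xi$. For a time-independent $h\in H^s$,
$$
(B_I(f,g),h)=-iQ_I^p(f,g,h).\tag{9}
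$$
Proposition 4, applied with some $h>0$, shows that the frequency integral defining $B_I(f,g)(\xi)$ converges absolutely for almost every $\xi$. Duality, (6) and Lemma 5(i) give
$$
\|B_I(f,g)\|\lesssim|I|^\gamma\|f\|_I\|g\|_I.\tag{10}
$$

Let $v\in C^\gamma(I;H^s)$ and $J=[r,t]\subset I$. Then
$$
\|v-v(r)\|_J\le2[v]_I|J|^\gamma.\tag{11}
$$
By (10) and bilinearity, $B_J(v,v)=B_J(v(r),v(r))+O(|J|^{2\gamma})$. Now $B_J$ is additive in $J$, and $2\gamma>1$. Therefore, as the mesh of a partition $(t_j)$ of $I$ tends to zero,
$$
\sum_jB_{[t_j,t_{j+1}]}\big(v(t_j),v(t_j)\big)\longrightarrow B_I(v,v)\quad\text{in }H^s .
$$
The limit of these sums is the nonlinear Young integral of [1, §3.2]. Thus our solutions are exactly the solutions of [1] in the class $\mathscr D^s_w$ of [1, Definition 1.2].

### Local well-posedness

Let $I=[t_0,t_0+\tau]\subset[0,T]$. Applying (10) to all subintervals of $I$ gives
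$$
\big\|B_{[t_0,\,\cdot\,]}(f,g)\big\|_I\le C_0\tau^\gamma\|f\|_I\|g\|_I,\tag{12}
$$
with $C_0\ge1$ independent of $N$. Suppose that
$$
\|\varphi\|\le R,\qquad 8C_0\tau^\gamma R\le1.\tag{13}
$$
Then $v\mapsto\varphi+B_{[t_0,\cdot]}(v,v)$ maps the ball $\|v\|_I\le2R$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point is a solution on $I$. Two such solutions satisfy $\|v-\tilde v\|_I\le2\|\varphi-\tilde\varphi\|$.

The Picard iterates are polynomials in $\varphi$ and converge uniformly on the complex ball $\|\varphi\|\le R$, so $v$ is analytic in $\varphi$. They also preserve the reality condition $v(t,-\xi)=\overline{v(t,\xi)}$.

For uniqueness, let $v,\tilde v$ be any two solutions on an interval $I_0$ that agree at $t_0$. On $I=[t_0,t_0+\delta]\subset I_0$, (12) gives
$$
\|v-\tilde v\|_I\le C_0\delta^\gamma\big(\|v\|_{I_0}+\|\tilde v\|_{I_0}\big)\|v-\tilde v\|_I .
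$$
So $v=\tilde v$ on $I$ once $\delta$ is below a threshold independent of $t_0$. Finitely many such steps give uniqueness. This proves (a).

### The energy identity

Let $v$ be a solution satisfying the reality condition, so that $\|v(t)\|^2=(v(t),v(t))$. For $J=[r,t]$, (9), (6) and (11) give
$$
\begin{aligned}
\|v(t)\|^2-\|v(r)\|^2&=-2iQ_J^p(v,v,v(r))+\|v(t)-v(r)\|^2\\
&=-2iQ_J^p(v,v,v)+O(|J|^{2\gamma}).
\end{aligned}
$$
The left side and $Q^p_J(v,v,v)$ are additive in $J$, hence so is the error. Subdividing $J$ shows that the error is zero, since $2\gamma>1$. Symmetrizing in $\xi_1,\xi_2,\xi_3$, we obtain
$$
\|v(t)\|^2-\|v(r)\|^2=-\tfrac{2i}3\,Q^P_{[r,t]}(v,v,v).\tag{14}
$$

### Global well-posedness

Assume the hypotheses of (b), and fix the datum $\varphi$. For $N\ge2$ put
$$
R=2(1+\|\varphi\|),\qquad n=\big\lceil T(8C_0R)^{1/\gamma}\big\rceil\sim R^{1/\gamma},\qquad\tau=T/n .
$$
Then (13) holds. We claim that
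$$
\varepsilon_NR^{1/\gamma}\to0\qquad\text{as }N\to\infty.\tag{15}
$$
If $s\ge0$, then $R$ is bounded and $\varepsilon_N\to0$. If $s<0$, dominated convergence gives
$$
N^{2s}\|\varphi\|^2=\int\max(N,|\xi|)^{2s}|\varphi(\xi)|^2\,d\xi\to0,
$$
so $R=o(N^{|s|})$. Now (15) follows from $|s|/\gamma\le\frac32\beta$ and $|s|/\gamma\le\rho/\gamma<2\rho$.

Divide $[0,T]$ into $n$ steps of length $\tau$. If $\|v\|\le R$ at the start of a step $I$, the solution extends across $I$ with $\|v\|_I\le2R$. By (14), (6) and Lemma 5(ii), the change in $\|v\|^2$ over that step is
$$
\lesssim\varepsilon_N\tau^\gamma R^3\lesssim\varepsilon_NR^2 .
$$
After $j\le n$ such steps,
$$
\|v(j\tau)\|^2\le\tfrac14R^2+Cn\varepsilon_NR^2 .
$$
By (15), we can fix $N$ so that $Cn\varepsilon_N\le\frac34$. Then $\|v(j\tau)\|\le R$, and by induction the solution reaches time $T$.

The same $N,R,\tau$ work for every real datum $\tilde\varphi$ with $\|\tilde\varphi-\varphi\|\le1$, since then $\|\tilde\varphi\|\le R/2$. Composing the $n$ local solution maps gives Lipschitz dependence on this ball. This proves (b). ∎

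**Remark.** The two complements in [1, Remark 1.4(ii), (iii)] follow in the same way.

*Dependence on $w$.* The proof of Lemma 3 applies to $e^{iaw}-e^{ia\tilde w}$, with $W$ replaced by the best constant in (2) for that difference. Hence the contraction, and so its fixed point, is locally Lipschitz in the modulation for this distance.

*Persistence of regularity.* Let $\varphi\in H^{s_0}$ with $s_0>s$, and use the weight $\max(1,|\xi|)^s\max(1,|\xi|/N')^{s_0-s}$. The second factor is nondecreasing in $|\xi|$, uniformly doubling, and equal to $1$ for $|\xi|\le1$. So (5) and the proof of Lemma 5(i) for $N=1$ hold uniformly in $N'$. For large $N'$ the weighted norm of $\varphi$ is comparable to $\|\varphi\|_{H^s}$. Thus the lifespan in $H^{s_0}$ is controlled by the $H^s$ norm alone.

## 5. Proof of Theorem 2

High frequencies vary slowly, so their flux can be estimated on intervals longer than $\tau$.

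By Theorem 1 we may assume $s<0$. Take $N$ to be a power of two, and keep $R=o(N^{|s|})$, $n$ and $\tau\sim R^{-1/\gamma}$ as above. For $L\in\{1,2,4,\dots,N\}$ define
$$
v_L=\mathbf 1_{|\xi|\ge L}\,v,\qquad p_L=\mathbf 1_{|\xi_3|\ge L}\,p,\qquad
P_L=\begin{cases}\mathbf 1_{L\le k<2L}\,P,&L<N,\\ \mathbf 1_{k\ge N}\,P,&L=N.\end{cases}
$$
On the circle, $P=\sum_LP_L$. By (8), $P_L$ has size $\lesssim L^{3/2-\rho}N^{-2\rho}$.

In (7), the term $k^{-\beta}$ is needed only when $|\xi_3|=k$. So for $p_L$ we may take $K\lesssim\max(k,L)^{-\beta}k^{-\rho}/m(k)$. Since $\rho>\frac12$,
$$
\sum_kK^2\lesssim L^{-2\beta}\sum_{k\le N}k^{-2\rho}+N^{-3\beta}\lesssim L^{-2\beta}.
$$
Thus $p_L$ has size $\lesssim L^{-\beta}$.

Suppose inductively that $v$ has been constructed on $[0,j\tau]$, where $j\le n$, with $\|v\|_I\le2R$ on each step $I$. We must show that $\|v(j\tau)\|\le R$.

For $r<t$ write $x=(t-r)/\tau$. If $r$ and $t$ lie in one step, duality and (6) for $p_L$ give
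$$
\|v_L(t)-v_L(r)\|\lesssim L^{-\beta}(t-r)^\gamma R^2\lesssim L^{-\beta}Rx^\gamma .
$$
Put $\ell=L^\beta\tau$. For any $r<t$ in $[0,j\tau]$ with $t-r\le\ell$, summing over steps gives
$$
\|v_L(t)-v_L(r)\|\lesssim L^{-\beta}R\,(x^\gamma+x)\lesssim R\,\big((t-r)/\ell\big)^\gamma .
$$
Hence $\|v_L\|_J\lesssim R$ for every interval $J\subset[0,j\tau]$ of length at most $\ell$.

Cut $[0,j\tau]$ into at most $T/\ell$ intervals of length $\ell$ and at most one shorter interval. On each of them, apply (6) to $Q^{P_L}_J(v,v,v)=Q_J^{P_L}(v_L,v_L,v_L)$. This gives
$$
\big|Q^{P_L}_{[0,j\tau]}(v,v,v)\big|\lesssim L^{3/2-\rho}N^{-2\rho}R^3\big(\ell^{\gamma-1}+1\big)\lesssim R^2L^{3/2-\rho}N^{-2\rho}\big(L^{-(1-\gamma)\beta}R^{1/\gamma}+R\big).
$$
Sum over $L$, using $\sum_LL^b\lesssim_b N^b+\log N$ for any real $b$. By (14),
$$
\frac{\big|\|v(j\tau)\|^2-\|\varphi\|^2\big|}{R^2}\lesssim R^{1/\gamma}N^{-(5/2-\gamma)\beta}+RN^{-3\beta/2}+R^{1/\gamma}N^{-2\rho}\log N .
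$$
The right side does not depend on $j$. It tends to zero as $N\to\infty$, because $R=o(N^{|s|})$ and
$$
|s|\le(\tfrac52-\gamma)\gamma\beta,\qquad|s|<\tfrac32\beta,\qquad|s|<2\gamma\rho .
$$
So the induction closes for large $N$. Lipschitz dependence follows as in §4.

Finally, $(\frac52-\gamma)\gamma-1=(\gamma-\frac12)(2-\gamma)>0$, and $\beta\ge\rho$ when $\rho\ge1$. This gives the last assertion of the theorem. ∎

**Example.** Let $w$ be a fractional Brownian motion with Hurst index $H$. By [5, Theorem 1.4], for each $\rho<\frac1{2H}$ there is $\gamma\in(\frac12,1)$ such that $w$ is almost surely $(\rho,\gamma)$-irregular on every $[0,T]$. Theorem 2 covers $s\ge-\min(\rho,2\rho-1)$ whatever the value of $\gamma$. Hence, for $H\le\frac12$, equation (1) is almost surely globally well-posed in $H^s(\mathbb T)$ for every $s>-\frac1{2H}$. This is the whole local range of [1, Corollary 1.5]. For Brownian motion it is $s>-1$, whereas the global thresholds of [1] and [2] both tend to $-\frac34$ as $(\rho,\gamma)\to(1,\frac12)$.
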